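\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Belief Propagation for the Ferromagnetic Ising Model]{Analysis of Belief Propagation for the Ferromagnetic Ising Model: Optimal Rates and Continuity on Unimodular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider belief propagation for ferromagnetic Ising models with nonnegative fields, started from the all-plus messages. Our analysis rests on a descent inequality for a Bregman-type error generated by an indefinite quadratic form. The inequality fails for general messages, but it holds along the iteration, which decreases to its limit. On every finite graph, we deduce that $t$ iterations give the Bethe free energy per vertex to within $3/(t+1)$. For bounded couplings, the error per edge is $\mathcal O(t^{-2})$. Both rates are optimal, and they improve on the known rate $\mathcal O(t^{-1/2})$. The same inequality holds on unimodular random networks. It implies that, on every unimodular random tree with finite mean degree, the plus state is continuous at every temperature, including the critical one. This removes the continuity hypothesis from the theorem of Basak and Dembo on local limits of Ising measures on locally tree-like graphs.
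\end{abstract}

\maketitle

\section{Introduction}

Belief propagation (BP) is a standard method of approximate inference in graphical models, and its fixed points describe spin systems on sparse graphs \cite{MM,YFW}. The basic example is the ferromagnetic Ising model
\begin{equation}\label{eq:ising}
\mu(\sigma)\propto\exp\Bigl(\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i\Bigr),
\qquad \sigma_i\in\{-1,1\},
\end{equation}
with $J_{ij}>0$ and $h_i\ge0$. Here BP updates one number on each directed edge:
\begin{equation}\label{eq:bp}
\nu^{t+1}_{i\to j}=\tanh\Bigl(h_i+\sum_{k\sim i,\ k\ne j}\artanh\bigl(\tanh(J_{ki})\,\nu^t_{k\to i}\bigr)\Bigr),
\qquad \nu^0\equiv1.
\end{equation}
On a tree, $\nu^t$ describes the Gibbs measure with plus boundary conditions at distance $t$. On a graph with cycles, it is used to evaluate the Bethe approximation of the free energy. In both cases the iteration slows down near a phase transition. This paper answers two questions that this degeneracy has left open.

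The first question concerns Ising measures on graphs that converge locally to a random tree. The limiting free energy was found in \cite{DM,DMS}. For regular trees, Montanari, Mossel and Sly \cite{MMS} showed that the zero-field measures converge locally to the symmetric mixture of the plus and minus states. Basak and Dembo \cite{BD} extended this to general limiting trees, which are necessarily unimodular. Their theorem applies at those inverse temperatures $\beta$ at which the energy $U(\beta)$ of the plus state is continuous. This excludes at most countably many $\beta$, and they confine the exceptions to a compact interval when the minimum degree is at least three. To our knowledge, it has remained open whether exceptions exist.

Continuity is false on general trees. The critical point is determined by the branching number \cite{Lyons}, but the capacity criterion of Pemantle and Peres \cite{PP} yields trees that are magnetized at that point. Positive results are known for Galton--Watson trees \cite{PP,DGH,BD}. Beyond trees, continuity of the phase transition is known on $\mathbb Z^d$ \cite{ADS} and on nonamenable unimodular transitive graphs \cite{Hutchcroft}. These results use independence or transitivity, and a general unimodular tree has neither.

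The second question is how fast \eqref{eq:bp} converges. Dembo and Montanari \cite{DM} bound the influence of the boundary on trees by $\mathcal O(1/t)$, with a constant that degenerates as the smallest field tends to zero. Koehler \cite{Koehler} proved that, on any graph with $n$ vertices and $m$ edges, the iteration finds the global optimum of the Bethe free energy, with error
\begin{equation}\label{eq:koehler}
\mathcal O\Bigl(\sqrt{mn(1+\max J)/t}\,\Bigr).
\end{equation}
This is the best general bound that we know of. Critical examples rule out any rate faster than $t^{-2}$, so the exponent was undetermined between $1/2$ and $2$.

Our approach comes from the analysis of the Bregman proximal point method for the obstacle problem by Keith, Qin and Reyes Rivas \cite{KQR}. They combine a one-step descent of the Bregman error with a growth inequality that is required only along the iterates, and they verify that inequality using the fact that the iterates stay above the solution. The order of growth then fixes the rate. We carry this scheme to a nonconvex problem. The limit of BP can be a saddle point of the Bethe functional, and the function that generates our error is indefinite. The order relation along the iteration supplies the signs that convexity supplies in \cite{KQR}.

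We make three contributions. First, we prove the descent inequality and deduce the error bound $3n/(t+1)$ in place of \eqref{eq:koehler}, for all graphs, couplings and nonnegative fields. Second, we prove growth of order two. This gives the rate $t^{-2}$ for the free energy and the rate $t^{-1}$ for edge correlations, and all of these rates are sharp. Third, we use the same growth inequality to show that the plus state on a unimodular tree is continuous at every $\beta$. The theorem of Basak and Dembo therefore has no exceptional temperatures.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:results} states the results. Sections~\ref{sec:apriori}, \ref{sec:rates} and \ref{sec:continuity} prove the a priori estimates, the rates and the continuity theorem, respectively. Section~\ref{sec:conclusion} lists some remaining questions. The appendices contain the sharpness examples and the proof of a concavity lemma.

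\section{Algorithm and Problem Setting}\label{sec:setting}

Throughout, $c$ and $C$ denote positive absolute constants.

\subsection{Ferromagnetic networks}

A \emph{network} is a locally finite simple graph with couplings $J_{ij}=J_{ji}\in(0,\infty)$ and fields $h_i\in[0,\infty)$. An \emph{edge function} $X$ assigns a number $X_{i\to j}$ to each directed edge. Its reversal is $\bar X_{i\to j}=X_{j\to i}$. Products and inequalities of edge functions are understood edgewise. We write
\[
\theta=\tanh J,\qquad q=1-\theta^2,\qquad \tau_{i\to j}=\tanh h_i .
\]

To treat finite graphs and infinite trees together, we let $(G,o)$ be a random rooted network. Edge functions are then taken to be measurable functions of the network that commute with isomorphisms. Set
\[
\avg X=\E\sum_{j\sim o}X_{o\to j}.
\]

\begin{assumption}\label{ass}
The network $(G,o)$ is unimodular \cite{AL}, and $\avg\theta<\infty$.
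\end{assumption}

This assumption is in force throughout. Unimodularity is used through the mass transport identity
\begin{equation}\label{eq:mtp}
\avg X=\avg{\bar X}\qquad\text{whenever $X\ge0$ or $\avg{|X|}<\infty$.}
\end{equation}
A finite network with $n$ vertices and a uniform root is a special case. There $\avg X$ is $n^{-1}$ times the sum of $X$ over all directed edges, and every edge function is allowed.

\subsection{Belief propagation iteration}

A \emph{message field} is an edge function with values in $[0,1]$. Let $\varphi$ be the map in \eqref{eq:bp}, so that $\nu^{t+1}=\varphi(\nu^t)$. Each component of $\varphi$ is a smooth nondecreasing function of finitely many messages. Since $\nu^1\le\nu^0$, the iterates decrease to a fixed point $\nu^*$. By induction on $t$,
\begin{equation}\label{eq:maximal}
x\le\varphi(x)\quad\Longrightarrow\quad x\le\nu^*
\end{equation}
for every message field $x$. In particular, $\nu^*$ is the largest fixed point.

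The BP estimate of the correlation of two neighboring spins is
\begin{equation}\label{eq:Gamma}
\Gamma(\nu)=\frac{\theta+\nu\bar\nu}{1+\theta\nu\bar\nu}.
\end{equation}
On a tree, $\Gamma(\nu^t)$ is the exact correlation when the spins at distance $t$ from the edge are fixed to $+1$. The limit of these measures is the \emph{plus state} $\mu^+$. Its marginal on a finite subtree $S$ is \eqref{eq:ising} on $S$, with an extra field $\artanh(\theta_{ki}\nu^*_{k\to i})$ at $i\in S$ for each neighbor $k\notin S$; see \cite{DM,PP}.

\subsection{Bethe functional and Bregman error}

The Bethe functional is
\begin{equation}\label{eq:Phi}
\Phi(\nu)=\E F_o(\nu)-\tfrac12\avg{\log(1+\theta\nu\bar\nu)},
\end{equation}
where
\[
F_i(\nu)=\log\Bigl[(1+\tanh h_i)\prod_{k\sim i}(1+\theta_{ki}\nu_{k\to i})
+(1-\tanh h_i)\prod_{k\sim i}(1-\theta_{ki}\nu_{k\to i})\Bigr].
\]
It is finite because $0\le F_i\le\log2+\sum_{k\sim i}\theta_{ki}$. On a finite network,
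\[
n\Phi(\nu)+\sum_i\log\cosh h_i+\sum_{\{i,j\}}\log\cosh J_{ij}
\]
is the usual BP estimate of the logarithm of the partition function. By \cite{Koehler}, its value at $\nu^*$ is the global optimum of the Bethe variational problem. We use this fact only to interpret the \emph{energy gap}
\[
\G(\nu)=\Phi(\nu^*)-\Phi(\nu).
\]

For a message field $\nu$, we write
\[
\nu^+=\varphi(\nu),\qquad r=\nu-\nu^+,\qquad e=\nu-\nu^*,\qquad e^+=\nu^+-\nu^*,
\]
and $\pi(\nu)=\nu\bar\nu-\nu^*\bar\nu^*$. The indefinite quadratic form $R(\nu)=\frac12\avg{\theta\nu\bar\nu}$ has Bregman divergence $D_R(\nu,\nu^*)=\frac12\avg{\theta e\bar e}$. Our \emph{Bregman error} is this divergence plus a linear term:
\begin{equation}\label{eq:B}
B(\nu)=\tfrac12\avg{\theta\,\pi(\nu)}=D_R(\nu,\nu^*)+\avg{\theta\bar\nu^*e}.
\end{equation}
Both terms are nonnegative when $\nu\ge\nu^*$. We abbreviate $B_t=B(\nu^t)$ and $\G_t=\G(\nu^t)$.

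\section{Main Results}\label{sec:results}

\subsection{A priori properties of the iterates}

All of our inequalities are proved on the set
\[
\K=\{\nu:\ \nu\ge\nu^*\text{ and }\varphi(\nu)\le\nu\}
\]
of supersolutions lying above the limit. On finite graphs, the next two lemmas are essentially in \cite{Koehler}.

\begin{lemma}[Positive invariance]\label{lem:inv}
The set $\K$ contains $\nu^0$, and $\varphi(\K)\subset\K$. For every $\nu\in\K$, the iterates $\varphi^k(\nu)$ decrease to $\nu^*$.
\end{lemma}

\begin{lemma}[Energy dissipation]\label{lem:diss}
If $\nu\in\K$, then $0\le\G(\nu^+)\le\G(\nu)$.
\end{lemma}

\begin{lemma}[Initial error]\label{lem:initial}
We have $B_0\le\frac12\avg\theta$. On a finite network, we also have $B_0\le3$.
\end{lemma}

\begin{remark}[Failure away from the iteration]
Take a path on three vertices with $h=0$ and constant coupling, so that $\nu^*=0$. Let the two messages entering the middle vertex equal $\varepsilon>0$, and let the other two vanish. Then $\nu\ge\nu^*$, but $\G(\nu)=-\frac13\log(1+\theta^2\varepsilon^2)<0$. Thus $\nu^*$ need not be a local maximizer of $\Phi$, even among larger messages. If instead the two messages entering the middle vertex vanish and the other two equal $\varepsilon$, all of our error terms vanish. If all four equal $\varepsilon$, then $\G(\nu)>0$ for small $\varepsilon$, so $\nu^*$ is a saddle point.
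\end{remark}

\subsection{Convergence rates}

\subsubsection{The convergence mechanism}

The descent of the Bregman error controls the energy gap.

\begin{lemma}[One-step Bregman descent]\label{lem:descent}
If $\nu\in\K$, then
\begin{equation}\label{eq:descent}
\G(\nu)\le\tfrac12\avg{\theta\bar\nu r}\le B(\nu)-B(\nu^+).
\end{equation}
\end{lemma}

\begin{theorem}[Uniform convergence rate]\label{thm:uniform}
For every $t\ge0$, we have $0\le\G_t\le B_0/(t+1)$. In particular, on every finite network,
\[
0\le\G_t\le\frac{3}{t+1}.
\]
\end{theorem}

Faster rates follow once the descent also controls a power of the error itself.

\begin{definition}[Sequential growth of order $s$]
The iteration has \emph{sequential growth of order $s\ge1$} if there is $\sigma>0$ such that $B_t-B_{t+1}\ge\sigma B_{t+1}^s$ for all $t\ge0$.
\end{definition}

In \cite{KQR}, this recursion follows from \emph{sequential strict local minimality}, which bounds a power of the Bregman error by the energy gap. We bound that power by the middle term of \eqref{eq:descent} instead. Minimality enters through the inequality $\G\ge0$ on $\K$.

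\subsubsection{Sequential growth of order $s=2$}

The following estimate is the core of the paper.

\begin{proposition}[Growth inequality]\label{prop:growth}
If $\nu\in\K$, then
\begin{equation}\label{eq:growth}
\avg{\theta q\,\pi(\nu^+)^2}\le C\avg{\theta\bar\nu r}.
\end{equation}
\end{proposition}

Note that $\theta/q=\frac12\sinh2J$. When $\avg{\sinh2J}<\infty$, the Cauchy--Schwarz inequality and \eqref{eq:descent} therefore give sequential growth of order two, with $\sigma=c/\avg{\sinh2J}$. The next theorem allows arbitrary couplings.

\begin{theorem}[Sublinear convergence rates]\label{thm:sublinear}
Let $K_t=\avg{\theta/(1+qt)}$. For every $t\ge1$,
\begin{equation}\label{eq:sublinear}
B_t\le CK_t,\qquad \G_t+\avg{\theta q\,\pi(\nu^t)^2}\le\frac{CK_t}{t}.
\end{equation}
In particular, on a finite network with $n$ vertices,
\begin{equation}\label{eq:finite-two}
n\G_t\le\frac{C}{t^2}\sum_{\{i,j\}}\sinh2J_{ij}.
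\end{equation}
\end{theorem}

\begin{corollary}[Influence of the boundary]\label{cor:boundary}
Suppose that all couplings are equal and that $d=\E\deg(o)<\infty$. Then, for all $t\ge1$,
\[
\bigl\langle(\Gamma(\nu^t)-\Gamma(\nu^*))^2\bigr\rangle\le\frac{Cd}{t^2}.
\]
\end{corollary}

The constant here depends neither on the temperature nor on the fields.

\begin{remark}[Sharpness]
Appendix~\ref{app:sharp} shows that Theorem~\ref{thm:uniform} is optimal up to the constant. It also shows that the exponents in \eqref{eq:finite-two} and Corollary~\ref{cor:boundary} are optimal, as is the growth of $\sinh2J$ for large $J$ in \eqref{eq:finite-two}.
\end{remark}

\subsubsection{Sequential growth of order $s=1$}

A positive field gives linear convergence, at a rate that does not depend on the degrees or the couplings.

\begin{theorem}[Linear convergence rates]\label{thm:linear}
Suppose that $\tanh h_i\ge\tau_0>0$ at all vertices. Then $B_t-B_{t+1}\ge c\tau_0B_t$, and hence
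\[
\G_t\le B_t\le B_0\exp(-c\tau_0t).
\]
\end{theorem}

\subsection{Continuity on unimodular trees}

Let $(T,o)$ be a unimodular random tree with $d=\E\deg(o)<\infty$. Give every edge the coupling $\beta\ge0$ and every vertex a fixed field $h\ge0$. Let $\mu^+_\beta$ be the plus state, and define its energy by
\[
U(\beta)=\tfrac12\,\E\sum_{j\sim o}\mu^+_\beta(\sigma_o\sigma_j).
\]

\begin{theorem}[Continuity of the plus state]\label{thm:continuity}
The following statements hold.
\begin{enumerate}
\item The function $U$ is continuous on $[0,\infty)$. For $0<\beta'<\beta$,
\begin{equation}\label{eq:holder}
0\le U(\beta)-U(\beta')\le Cd\Bigl(1-\frac{\tanh\beta'}{\tanh\beta}\Bigr)^{1/2}.
\end{equation}
\item For every $\beta\ge0$, almost surely, $\mu^+_{\beta'}\to\mu^+_\beta$ weakly as $\beta'\to\beta$.
\item Let $h=0$ and $\beta_c=\sup\{\beta:\mu^+_\beta(\sigma_o)=0\text{ a.s.}\}$. If $\beta_c<\infty$, then $\mu^+_{\beta_c}(\sigma_o)=0$ almost surely.
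\end{enumerate}
\end{theorem}

Now let $(G_n,o_n)$ be finite graphs with uniform roots that converge locally in distribution to a random tree $(T,o)$. Assume that the variables $\deg(o_n)$ are uniformly integrable. Then $(T,o)$ is unimodular with finite mean degree. Let $h=0$, and draw $\sigma_n$ from the Ising measure on $G_n$ with coupling $\beta$. The main theorem of \cite{BD} implies that, if $U$ is continuous at $\beta$, then
\begin{equation}\label{eq:local-limit}
(G_n,o_n,\sigma_n)\longrightarrow(T,o,\sigma)\quad\text{locally in distribution},
\end{equation}
where, given $T$, the configuration $\sigma$ has law $\frac12(\mu^+_\beta+\mu^-_\beta)$. Here $\mu^-_\beta$ is the spin flip of $\mu^+_\beta$. Theorem~\ref{thm:continuity}(1) verifies the hypothesis.

\begin{corollary}[Local limits at every temperature]
The convergence \eqref{eq:local-limit} holds for every $\beta\ge0$.
\end{corollary}

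\section{Proofs of a priori estimates}\label{sec:apriori}

\subsection{First variation}

Let $\nu(s)$, $0\le s\le1$, be message fields that are $C^1$ in $s$ on each edge, with $|\dot\nu|\le2$. We claim that
\begin{equation}\label{eq:variation}
\Phi(\nu(0))-\Phi(\nu(1))=\int_0^1\bigl\langle\theta\,\omega(s)\,\dot{\bar\nu}(s)\,\bigl[\nu(s)-\varphi(\nu(s))\bigr]\bigr\rangle\,ds,
\end{equation}
where
\[
\omega=\frac1{(1+\theta\nu\bar\nu)(1+\theta\varphi(\nu)\bar\nu)}\in\Bigl[\frac14,1\Bigr].
\]
Indeed, for each neighbor $j$ of $i$, the difference
\[
F_i(\nu)-\log\bigl(1+\theta_{ij}\nu_{j\to i}\,\varphi(\nu)_{i\to j}\bigr)
\]
does not depend on $\nu_{j\to i}$, and neither does $\varphi(\nu)_{i\to j}$. All derivatives in $s$ are dominated by $C\sum_{j\sim o}\theta_{oj}$, which is integrable. Applying \eqref{eq:mtp} to the second term of \eqref{eq:Phi} gives
\[
\frac{d}{ds}\Phi(\nu(s))=\Bigl\langle\theta\dot{\bar\nu}\Bigl(\frac{\varphi(\nu)}{1+\theta\varphi(\nu)\bar\nu}-\frac{\nu}{1+\theta\nu\bar\nu}\Bigr)\Bigr\rangle,
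\]
and \eqref{eq:variation} follows.

\subsection{Proof of Lemma~\ref{lem:inv}}

Clearly $\nu^0\in\K$. If $\nu\in\K$, monotonicity gives $\nu^+\ge\varphi(\nu^*)=\nu^*$ and $\varphi(\nu^+)\le\nu^+$. The iterates therefore decrease to a fixed point above $\nu^*$, which equals $\nu^*$ by \eqref{eq:maximal}. \qed

\subsection{Proof of Lemma~\ref{lem:diss}}

On the segment $\nu(s)=\nu^++sr$, we have $\dot\nu=r\ge0$ and $\varphi(\nu(s))\le\nu^+\le\nu(s)$. Hence \eqref{eq:variation} gives $\Phi(\nu^+)\ge\Phi(\nu)$. Thus $\Phi(\varphi^k(\nu))$ is nondecreasing in $k$. By Lemma~\ref{lem:inv} and dominated convergence, its limit is $\Phi(\nu^*)$. \qed

\subsection{Proof of Lemma~\ref{lem:initial}}

The first bound follows from $\pi\le1$. On a finite network,
\[
nB_0=\sum_{\{i,j\}}\theta_{ij}(1-\nu^*_{i\to j}\nu^*_{j\to i}).
\]
Repeatedly delete a vertex whose remaining edges have total $\theta$-weight less than $3$, until no such vertex is left. Let $S$ be the set of remaining vertices. The deleted edges contribute at most $3(n-|S|)$ to $nB_0$.

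For $i\in S$, let $D_i\ge3$ be the total $\theta$-weight of the edges from $i$ to $S$. Let $x=\frac12$ on the directed edges within $S$, and $x=0$ elsewhere. On an edge $i\to j$ within $S$,
\[
\varphi(x)_{i\to j}\ge\tanh\frac{D_i-1}{2}\ge\tanh1>\frac12 .
\]
So $x\le\nu^*$ by \eqref{eq:maximal}, and $\nu^*_{i\to j}\ge\varphi(x)_{i\to j}\ge1-2\exp(1-D_i)$. Since $1-\nu^*\bar\nu^*\le(1-\nu^*)+(1-\bar\nu^*)$, the edges within $S$ contribute at most
\[
\sum_{i\in S}2D_i\exp(1-D_i)\le6\exp(-2)\,|S|\le|S|.
\]
Therefore $nB_0\le3n$. \qed

\section{Proof of convergence rates}\label{sec:rates}

\subsection{Auxiliary estimates}

The map $\varphi$ is concave along ordered segments, which is the Griffiths--Hurst--Sherman inequality \cite{GHS} on a star. This concavity is not strict, since $\varphi$ is linear at a vertex of degree two with zero field. We obtain strict concavity by changing coordinates on each edge. Set
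\begin{equation}\label{eq:w}
w(x)=\frac2\theta\artanh\frac{\theta x}{2},\qquad\text{so that}\qquad w(0)=0,\quad 1\le w'\le\frac43\ \text{ on }[0,1].
\end{equation}

\begin{lemma}[Concavity along ordered paths]\label{lem:concave}
Let $x\le y$ be message fields, let $s\in[0,1]$, and put $\kappa=3/64$.
\begin{enumerate}
\item We have $\varphi((1-s)x+sy)\ge(1-s)\varphi(x)+s\varphi(y)$.
\item Define $\nu(s)$ by $w(\nu(s))=(1-s)w(x)+sw(y)$, and let $p(s)=w(\varphi(\nu(s)))$. Then
\begin{equation}\label{eq:strict}
p(s)\ge(1-s)p(0)+sp(1)+\kappa\,s(1-s)\,q\,\bigl(\varphi(y)-\varphi(x)\bigr)^3.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:concave}. By \eqref{eq:w}, the path in part (2) satisfies
\begin{equation}\label{eq:speed}
\tfrac34(y-x)\le\dot\nu(s)\le\tfrac43(y-x).
\end{equation}

\subsection{The convergence mechanism}

\subsubsection{Proof of Lemma~\ref{lem:descent}}

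On the segment $\nu(s)=\nu^*+se$, Lemma~\ref{lem:concave}(1) gives $\nu(s)-\varphi(\nu(s))\le sr$. Since $r\ge0$, $0\le e\le\nu$ and $0<\omega\le1$, formula \eqref{eq:variation} yields
\[
\G(\nu)\le\tfrac12\avg{\theta\bar er}\le\tfrac12\avg{\theta\bar\nu r}.
\]
Next, $\nu\bar\nu-\nu^+\bar\nu^+=\bar\nu r+\nu^+\bar r\ge\bar\nu r$. Hence $B(\nu)-B(\nu^+)\ge\frac12\avg{\theta\bar\nu r}$. \qed

\subsubsection{Proof of Theorem~\ref{thm:uniform}}

The sequence $\G_t$ is nonnegative and nonincreasing by Lemmas~\ref{lem:inv} and~\ref{lem:diss}. Summing \eqref{eq:descent} gives
\begin{equation}\label{eq:telescoping}
(t-k+1)\,\G_t\le B_k\qquad\text{for }0\le k\le t.
\end{equation}
Take $k=0$ and apply Lemma~\ref{lem:initial}. \qed

\subsection{Sequential growth of order $s=2$}

\subsubsection{Proof of Proposition~\ref{prop:growth}}

Since $\bar\nu=\bar e+\bar\nu^*$, the right side of \eqref{eq:growth} splits into two nonnegative parts. We bound each from below. Put
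\[
w^*=w(\nu^*),\qquad \eta=w(\nu)-w^*,\qquad \rho=w(\nu)-w(\nu^+).
\]
By \eqref{eq:w}, these lie between $1$ and $\frac43$ times $\nu^*$, $e$ and $r$, respectively.

\medskip\noindent\textit{Step 1: The part $\avg{\theta\bar er}$.}
Use the path of Lemma~\ref{lem:concave}(2) with $x=\nu^*$ and $y=\nu$. Then $p(0)=w^*$ and $p(1)=w(\nu^+)$, so \eqref{eq:strict} gives
\[
Z(s):=w(\nu(s))-p(s)\le\tfrac43\,sr-\kappa\,s(1-s)\,q\,(e^+)^3.
\]
By \eqref{eq:w}, we have $\nu(s)-\varphi(\nu(s))=\xi(s)Z(s)$ for some $\xi(s)\in[\frac34,1]$. By \eqref{eq:speed}, the factor $\omega\xi\dot{\bar\nu}$ lies between $\frac9{64}\bar e$ and $\frac43\bar e$. Substituting into \eqref{eq:variation},
\[
\G(\nu)\le\frac89\avg{\theta\bar er}-\frac{3\kappa}{128}\avg{\theta q\,\bar e\,(e^+)^3}.
\]
The left side is nonnegative by Lemma~\ref{lem:diss}. This is where we use that $\nu^*$ is the largest fixed point. Since $e\ge e^+\ge0$, we conclude that
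\begin{equation}\label{eq:step1}
\avg{\theta\bar er}\ge c\,\avg{\theta q\,\bar e^+(e^+)^3}.
\end{equation}

\medskip\noindent\textit{Step 2: Symmetry of the linearization.}
Let $L$ be the derivative of $\varphi$ at $\nu^*$ in the coordinates $w$. Writing $w'$ for the edge function $w'(\nu^*)$, we have
\[
(L\psi)_{i\to j}=\bigl[w'\,(1-(\nu^*)^2)\bigr]_{i\to j}\sum_{k\sim i,\ k\ne j}\gamma_{k\to i}\psi_{k\to i},
\qquad
\gamma=\frac{\theta}{(1-\theta^2(\nu^*)^2)\,w'}.
\]
Define the weight
\[
\lambda=\frac{\theta}{w'\bar w'\,(1+\theta\nu^*\bar\nu^*)^2},
\qquad\text{so that}\qquad \lambda=\bar\lambda,\quad \tfrac9{64}\theta\le\lambda\le\theta .
\]
Let $m_i=\tanh\bigl(h_i+\sum_{k\sim i}\artanh(\theta_{ki}\nu^*_{k\to i})\bigr)$. Since $\nu^*$ is a fixed point, the addition formula for $\tanh$ gives, on every edge $i\to j$,
\[
1-m_i^2=\frac{(1-(\nu^*)^2)(1-\theta^2(\bar\nu^*)^2)}{(1+\theta\nu^*\bar\nu^*)^2}.
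\]
Hence $\lambda w'(1-(\nu^*)^2)=(1-m_i^2)\bar\gamma$ on that edge. For nonnegative edge functions $\psi$ and $\chi$, it follows that
\[
\sum_{j\sim i}(\lambda\bar\chi\,L\psi)_{i\to j}
=(1-m_i^2)\sum_{\substack{j,k\sim i\\ j\ne k}}(\gamma\chi)_{j\to i}(\gamma\psi)_{k\to i}.
\]
The right side is symmetric in $\psi$ and $\chi$. Therefore
\begin{equation}\label{eq:symmetry}
\avg{\lambda\bar\chi\,L\psi}=\avg{\lambda\bar\psi\,L\chi}.
\end{equation}

\medskip\noindent\textit{Step 3: The part $\avg{\theta\bar\nu^*r}$.}
We test the residual against the solution itself, as in the Brezis--Oswald argument for sublinear equations \cite{BO}. For the path of Step~1, we have $\dot p(0)=L\eta$. Letting $s\downarrow0$ in \eqref{eq:strict} gives $L\eta\ge w(\nu^+)-w^*+\kappa q(e^+)^3$, that is,
\begin{equation}\label{eq:upper-tangent}
\rho\ge\eta-L\eta+\kappa q(e^+)^3 .
\end{equation}
Next take the path from $x=0$ to $y=\nu^*$. Here $\varphi(0)=\tau\le\nu^*$, $p(0)=w(\tau)\ge\tau$, $p(1)=w^*$ and $\dot p(1)=Lw^*$. Letting $s\uparrow1$ in \eqref{eq:strict} gives
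\begin{equation}\label{eq:lower-tangent}
w^*-Lw^*\ge\tau+\kappa q(\nu^*-\tau)^3\ge\frac\kappa4\,q\,(\nu^*)^3 .
\end{equation}
The last inequality uses $\tau\ge\kappa q\tau^3$ and $a^3+b^3\ge(a+b)^3/4$ for $a,b\ge0$.

In particular $Lw^*\le w^*$, so \eqref{eq:symmetry} shows that $\avg{\lambda\bar w^*L\eta}=\avg{\lambda\bar\eta\,Lw^*}$ is finite. Also $\avg{\lambda\bar w^*\eta}=\avg{\lambda\bar\eta w^*}$ by \eqref{eq:mtp}. Multiplying \eqref{eq:upper-tangent} by $\lambda\bar w^*$ and averaging, we obtain
\[
\tfrac{16}9\avg{\theta\bar\nu^*r}\ge\avg{\lambda\bar w^*\rho}
\ge\avg{\lambda\bar\eta\,(w^*-Lw^*)}+\kappa\avg{\lambda q\,\bar w^*(e^+)^3}.
\]
The two bounds in \eqref{eq:lower-tangent} now give
\begin{align}
\avg{\theta\bar\nu^*r}&\ge c\,\avg{\theta\tau\bar e},\label{eq:field}\\
\avg{\theta\bar\nu^*r}&\ge c\,\bigl\langle\theta q\,\bigl[\bar e^+(\nu^*)^3+\bar\nu^*(e^+)^3\bigr]\bigr\rangle.\label{eq:step3}
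\end{align}

\medskip\noindent\textit{Step 4: Conclusion.}
We use \eqref{eq:mtp} and the inequality $ab^3+a^3b\ge2a^2b^2$ for $a,b\ge0$. They turn \eqref{eq:step1} and \eqref{eq:step3} into
\[
\avg{\theta\bar er}\ge c\,\avg{\theta q\,(e^+\bar e^+)^2},
\qquad
\avg{\theta\bar\nu^*r}\ge c\,\avg{\theta q\,(e^+\bar\nu^*)^2}.
\]
Finally, $\pi(\nu^+)=e^+\bar e^++e^+\bar\nu^*+\bar e^+\nu^*$. Squaring and using \eqref{eq:mtp} once more proves \eqref{eq:growth}. \qed

\subsubsection{Proof of Theorem~\ref{thm:sublinear}}

Let $Q_t=\avg{\theta q\,\pi(\nu^t)^2}$, which is nonincreasing in $t$. By \eqref{eq:growth} and \eqref{eq:descent}, there is an absolute constant $C_0\ge1$ such that $Q_t\le C_0(B_{t-1}-B_t)$ for all $t\ge1$. Fix $t\ge1$ and put $k=\lfloor t/2\rfloor$. Summing over the steps $k+1,\dots,t$ gives
\begin{equation}\label{eq:Q}
tQ_t\le2C_0B_k .
\end{equation}

For $0\le z\le1$ and $0<\varepsilon\le\frac12$, we have
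\[
z\le\varepsilon tq\,z^2+\frac1{\varepsilon(1+qt)}.
\]
If $qt\le1$, the last term is at least $1$. If $qt>1$, this follows from Young's inequality. Take $z=\pi(\nu^t)$ and $\varepsilon=1/(4C_0)$, multiply by $\theta/2$, and average. By \eqref{eq:Q},
\[
B_t\le\tfrac14B_k+2C_0K_t .
\]
Since $t\le2k+1$ and $q\le1$, we have $K_k\le2K_t$. Moreover $B_0\le K_0/2$. Strong induction on $t$ therefore gives $B_t\le4C_0K_t$.

In particular $B_k\le8C_0K_t$. Inserting this into \eqref{eq:telescoping} and \eqref{eq:Q} proves the second bound in \eqref{eq:sublinear}. Finally, \eqref{eq:finite-two} follows from $K_t\le\avg{\sinh2J}/(2t)$. \qed

\subsubsection{Proof of Corollary~\ref{cor:boundary}}

By \eqref{eq:Gamma}, for $\nu\ge\nu^*$,
\begin{equation}\label{eq:Gamma-difference}
0\le\Gamma(\nu)-\Gamma(\nu^*)=\frac{q\,\pi(\nu)}{(1+\theta\nu\bar\nu)(1+\theta\nu^*\bar\nu^*)}\le q\,\pi(\nu).
\end{equation}
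For constant couplings, $K_t=\theta d/(1+qt)$. Hence \eqref{eq:sublinear} gives
\[
q^2\avg{\pi(\nu^t)^2}\le\frac{Cdq}{t(1+qt)}\le\frac{Cd}{t^2}.\qed
\]

\subsection{Sequential growth of order $s=1$}

\subsubsection{Proof of Theorem~\ref{thm:linear}}

For $\nu\in\K$ we have $\pi(\nu)\le e+\bar e$, so $B(\nu)\le\avg{\theta\bar e}$ by \eqref{eq:mtp}. Then \eqref{eq:descent} and \eqref{eq:field} give
\[
B(\nu)-B(\nu^+)\ge\tfrac12\avg{\theta\bar\nu^*r}\ge c\tau_0B(\nu).
\]
Iterating gives the bound on $B_t$, and $\G_t\le B_t$ by \eqref{eq:descent}. \qed

\section{Proof of continuity}\label{sec:continuity}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Write $\varphi_\beta$, $\Gamma_\beta$ and $\nu^*_\beta$ to show the dependence on $\beta$. Then $U(\beta)=\frac12\avg{\Gamma_\beta(\nu^*_\beta)}$.

\medskip\noindent\textit{Step 1: Right continuity.}
Each message $\nu^t_{i\to j}$ is continuous and nondecreasing in $\beta\in[0,\infty)$. Its infimum over $t$ is therefore nondecreasing and upper semicontinuous, hence right-continuous. By dominated convergence, $U$ is nondecreasing and right-continuous.

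\medskip\noindent\textit{Step 2: Comparison of two temperatures.}
Fix $0<\beta'<\beta$. Put $\theta=\tanh\beta$, $\theta'=\tanh\beta'$, $q'=1-\theta'^2$ and $\delta=1-\theta'/\theta$. Let $\nu=\nu^*_\beta$. Then $\varphi_{\beta'}(\nu)=\varphi_\beta((1-\delta)\nu)$. Monotonicity and Lemma~\ref{lem:concave}(1), applied between $0$ and $\nu$, give
\[
(1-\delta)\nu\le\varphi_{\beta'}(\nu)\le\nu .
\]
Also $\nu\ge\nu^*_{\beta'}$. Thus $\nu$ belongs to the set $\K$ of the network with coupling $\beta'$, and its residual there satisfies $0\le r\le\delta$.

For that network, Proposition~\ref{prop:growth} gives $q'\avg{\pi(\nu^+)^2}\le Cd\delta$. Since $\pi(\nu)\le\pi(\nu^+)+2\delta$ and $\delta\le1$, we obtain
\begin{equation}\label{eq:two-temperatures}
q'\,\bigl\langle(\nu^*_\beta\bar\nu^*_\beta-\nu^*_{\beta'}\bar\nu^*_{\beta'})^2\bigr\rangle\le Cd\delta .
\end{equation}
The derivative of \eqref{eq:Gamma} with respect to $\theta$ lies in $[0,1]$. Together with \eqref{eq:Gamma-difference}, this gives
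\[
0\le\Gamma_\beta(\nu^*_\beta)-\Gamma_{\beta'}(\nu^*_{\beta'})\le\delta+q'\,(\nu^*_\beta\bar\nu^*_\beta-\nu^*_{\beta'}\bar\nu^*_{\beta'}).
\]
Now \eqref{eq:two-temperatures} and the Cauchy--Schwarz inequality prove \eqref{eq:holder}. With Step~1, this proves part~(1).

\medskip\noindent\textit{Step 3: Left continuity of the messages.}
Fix $\beta>0$, and let $x$ be the increasing limit of $\nu^*_{\beta'}$ as $\beta'\uparrow\beta$. By local finiteness, $x$ is a fixed point of $\varphi_\beta$. Put $f=\nu^*_\beta-x\ge0$. Letting $\beta'\uparrow\beta$ in \eqref{eq:two-temperatures} shows that, almost surely, $x\bar x=\nu^*_\beta\bar\nu^*_\beta$ on all edges at the root. By unimodularity, the same holds almost surely on all edges of $T$ \cite[Lemma~2.3]{AL}. Since $0\le f\bar f\le\nu^*_\beta\bar\nu^*_\beta-x\bar x$, we get
\begin{equation}\label{eq:one-sided}
f\bar f=0\qquad\text{on every edge.}
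\end{equation}

Suppose that $f_{i\to j}>0$. Then $f_{k\to i}>0$ for some neighbor $k\ne j$. This $k$ is unique. Indeed, if also $f_{l\to i}>0$ with $l\ne k$, then $f_{i\to k}>0$, because $\varphi_\beta(\cdot)_{i\to k}$ is strictly increasing in the message $l\to i$. That would contradict \eqref{eq:one-sided}.

The inputs of the edge $i\to j$ under $x$ and $\nu^*_\beta$ thus differ only on $k\to i$. As a function of that one input $z$, the output has the form $(b+\theta z)/(1+b\theta z)$ with $b\in[0,1)$. This function is $\theta$-Lipschitz on $[0,1]$, so $f_{i\to j}\le\theta f_{k\to i}$. Repeating the argument $N$ times gives $f_{i\to j}\le\theta^N$ for every $N$, a contradiction. Hence $f=0$ almost surely.

\medskip\noindent\textit{Step 4: Conclusion.}
By Steps~1 and~3, for each $\beta$, almost surely all messages are continuous at $\beta$. The marginal of the plus state on a finite subtree is a continuous function of $\beta$ and finitely many messages. This proves part~(2). Part~(3) is trivial if $\beta_c=0$. Otherwise it follows from part~(2) by letting $\beta'\uparrow\beta_c$ along a sequence.
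\end{proof}

\section{Conclusion}\label{sec:conclusion}

Started from above, belief propagation for a ferromagnet obeys a descent inequality and a growth inequality with absolute constants. Together they determine the worst-case rate of the free energy, which is $t^{-1}$ for arbitrary couplings and $t^{-2}$ for bounded ones. Applied to the fixed point at a slightly lower temperature, the growth inequality also shows that the plus state on a unimodular tree cannot jump.

Several questions remain.
\begin{itemize}
\item \emph{Modulus of continuity.} We do not claim that the exponent $1/2$ in \eqref{eq:holder} is optimal. It would be interesting to know whether $U$ is locally Lipschitz on $(0,\infty)$ for every unimodular tree.
\item \emph{Single-site magnetizations.} Our rates control products of opposite messages, and hence edge correlations. At zero field they give no rate for individual magnetizations.
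\item \emph{Other models.} The proof uses a Bethe functional, a monotone recursion and concavity along ordered paths. Random-cluster models with cluster weight between $1$ and $2$ are natural candidates for the same analysis.
\end{itemize}

\appendix

\section{Sharpness}\label{app:sharp}

We use two standard examples. In both, $h=0$, the coupling is constant, and all messages are equal at each step.

\subsection{Cycles}

On a cycle, $\nu^t=\theta^t$ and $\nu^*=0$. From \eqref{eq:Phi},
\[
\G_t=\log\frac{1+\theta^{2t+1}}{1+\theta^{2t+2}}\ge\frac{(1-\theta)\theta^{2t+1}}2 .
\]
Given $t$, choose $\theta=1-1/(2t+2)$. Then $\theta^{2t+1}\ge1/3$ and $\avg{\sinh2J}\le4(t+1)$. Therefore
\[
\G_t\ge\frac1{12(t+1)}\ge\frac{\avg{\sinh2J}}{48(t+1)^2}.
\]
So Theorem~\ref{thm:uniform} is optimal up to the constant. Since $J\to\infty$ as $t\to\infty$, the function $\sinh2J$ in \eqref{eq:finite-two} cannot be replaced by one of smaller order.

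\subsection{Critical cubic graphs}

Take any $3$-regular graph, or the $3$-regular tree, with $\theta=\frac12$. The common value $x_t$ of the messages satisfies
\[
x_{t+1}=\frac{x_t}{1+x_t^2/4},\qquad\text{so}\qquad x_{t+1}^{-2}=x_t^{-2}+\frac12+\frac{x_t^2}{16}.
\]
Hence $\nu^*=0$ and $tx_t^2\to2$. From \eqref{eq:Phi} and \eqref{eq:Gamma},
\[
\G_t=\frac32\log\Bigl(1+\frac{x_t^2}2\Bigr)-\log\Bigl(1+\frac{3x_t^2}4\Bigr)=\frac3{32}x_t^4+\mathcal O(x_t^6)
\]
and
\[
\Gamma(\nu^t)-\Gamma(\nu^*)=\frac{3x_t^2}{4+2x_t^2}.
\]
Thus $t^2\G_t\to\frac38$ and $t\,(\Gamma(\nu^t)-\Gamma(\nu^*))\to\frac32$. The exponents in \eqref{eq:finite-two} and Corollary~\ref{cor:boundary} are therefore attained on a fixed network.

\section{Proof of Lemma~\ref{lem:concave}}\label{app:concave}

Fix a directed edge $i\to j$. Along either path, put
\[
v_k(s)=\artanh\bigl(\theta_{ki}\nu_{k\to i}(s)\bigr),\qquad u(s)=h_i+\sum_{k\sim i,\ k\ne j}v_k(s),
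\]
so that $\varphi(\nu(s))_{i\to j}=\tanh u(s)$.

\medskip\noindent\textit{Step 1: Concavity at a vertex.}
For $a\in(0,1]$, define $g_a$ on $[0,\infty)$ by
\[
g_a(0)=0,\qquad g_a'(u)=\frac1{1+a\sinh^2u}.
\]
Then $g_1=\tanh$ and $g_{3/4}=2\artanh(\frac12\tanh)$. The function
\[
\ell(u)=-\log g_a'(u)=\log\Bigl(1-\frac a2+\frac a2\cosh2u\Bigr)
\]
is nondecreasing on $[0,\infty)$. It is also convex, being the logarithm of a positive combination of exponentials.

Suppose that each $g_a(v_k(s))$ is affine in $s$, with slope $b_k\ge0$. Then
\[
\frac{d}{ds}g_a(u(s))=\sum_kb_k\exp\bigl(\ell(v_k(s))-\ell(u(s))\bigr).
\]
Each exponent is nonincreasing in $s$, because $u\ge v_k\ge0$ and $\dot u\ge\dot v_k\ge0$ imply $\ell'(u)\dot u\ge\ell'(v_k)\dot v_k$. Hence $g_a(u(s))$ is concave and nondecreasing in $s$.

On the straight segment, $g_1(v_k)=\theta_{ki}\nu_{k\to i}$ is affine. This proves part~(1). On the path of part~(2), $g_{3/4}(v_k)=\theta_{ki}\,w(\nu)_{k\to i}$ is affine. So on that path
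\[
z(s):=\tfrac12g_{3/4}(u(s))=\artanh\bigl(\tfrac12\varphi(\nu(s))_{i\to j}\bigr)
\]
is concave and nondecreasing, with values in $I=[0,\artanh\frac12]$.

\medskip\noindent\textit{Step 2: Strict concavity along the edge.}
Let $\theta$ and $q$ now denote their values on the edge $\{i,j\}$. We have $p(s)=H(z(s))$, where
\[
H(z)=\frac2\theta\artanh(\theta\tanh z),\qquad H'(z)=\frac2{1+q\sinh^2z}>0 .
\]
Since $\sinh^2z\le\frac13$ on $I$,
\[
-H''(z)=\frac{2q\sinh2z}{(1+q\sinh^2z)^2}\ge\frac94\,qz .
\]
So $H(z)+\frac38qz^3$ is concave on $I$. Put $z_0=z(0)$, $z_1=z(1)$ and $z_s=(1-s)z_0+sz_1$. Then
\begin{align*}
(1-s)z_0^3+sz_1^3-z_s^3&=s(1-s)(z_1-z_0)^2\bigl((2-s)z_0+(1+s)z_1\bigr)\\
&\ge s(1-s)(z_1-z_0)^3 .
\end{align*}
By Step~1, $z(s)\ge z_s$. It follows that
\[
p(s)\ge H(z_s)\ge(1-s)p(0)+sp(1)+\tfrac38\,q\,s(1-s)(z_1-z_0)^3 .
\]
Finally, $z_1-z_0\ge\frac12(\varphi(y)-\varphi(x))_{i\to j}$. This proves \eqref{eq:strict} with $\kappa=3/64$. \qed

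\end{document}
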